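\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\hbox{Preprint}
\medskip

\title[Valuation conditions with $4$ unknowns]
{Valuation conditions at a variable place are diophantine over number fields with $4$ unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Definability, diophantine sets, number fields, conic bundles, Brauer--Manin obstruction}

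\begin{abstract}
In 2026 Z.-W. Sun defined the ring of $S$-integers of a global field, for finite $S$, with $7$ universal quantifiers. He later reached $4$ for number fields, and $3$ for $\Q$ and global function fields. In this paper we show that over any number field $4$ universal quantifiers define far more. The set $S$ may be infinite, provided that its complement is a Chebotarev set closed under odd powers of Frobenius. Moreover, integrality may be replaced by any Boolean combination of valuation inequalities in any number of variables. If the condition also contains universal quantifiers over the completions, however many, then $5$ quantifiers suffice. The results are unconditional.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field. A set $D\subseteq K^n$ is \emph{diophantine with $m$ unknowns} if it is the projection of the zero set in $K^{n+m}$ of a polynomial over $K$. Its complement is then called \emph{$\forall^m$-definable}.

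In 2016 J. Koenigsmann \cite{K} found a universal definition of $\Z$ in $\Q$. J. Park \cite{Park} and K. Eisentr\"ager and T. Morrison \cite{EM} carried this over to other global fields. For rings of $S$-integers with $S$ finite, N. Daans \cite{Daans} used $10$ quantifiers and Z.-W. Sun \cite[Theorem 1.1]{Sun7} used $7$. The best bounds at present are $4$ for number fields, and $3$ for $\Q$ and global function fields \cite[Corollary 1.2 and Theorem 1.2]{Sun3}. The paper \cite{Sun3} also treats, with $3$ quantifiers, some infinite sets $S$ described by quadratic extensions.

These results concern the single inequality $v(x)\ge0$. Here we keep the bound $4$ while allowing arbitrary systems of inequalities, and sets of places described by arbitrary Galois extensions.

Write $V_K$ for the set of finite places of $K$, regarded as normalized valuations. For $v\in V_K$, let $K_v$, $\cO_v$ and $\kappa_v$ be the completion, its valuation ring and its residue field. A \emph{valuation condition} $\varphi(\x)$ on $\x=(x_1,\ldots,x_n)$ is a Boolean combination of inequalities
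\[
 v(p(\x))\ge v(q(\x))\qquad(p,q\in K[X_1,\ldots,X_n]).
\]
We call $P\subseteq V_K$ \emph{admissible} if it differs by a finite set from
\[
 \{v\in V_K:\ v\text{ is unramified in }L\text{ and }\operatorname{Frob}_v\subseteq C\},
\]
where $L/K$ is a finite Galois extension and $C\subseteq\Gal(L/K)$ is closed under conjugation and under taking odd powers. Cofinite sets are admissible. So are the set of places splitting completely in a given extension, the set of places with a factor of degree one in it, and the set of places inert in a given cyclic extension of $2$-power degree. Finite unions and intersections of admissible sets are admissible.

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, let $P\subseteq V_K$ be admissible, and let $\varphi(\x)$ be a valuation condition. There is a polynomial
\[
 F\in K[X_1,\ldots,X_n,Y_1,\ldots,Y_4]
\]
such that for all $\x\in K^n$,
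\[
 \varphi(\x)\text{ holds at every }v\in P
 \iff \forall y_1,\ldots,y_4\in K\,[F(\x,y_1,\ldots,y_4)\ne0].
\]
\end{theorem}

One further unknown absorbs any number of local quantifiers.

\begin{theorem}\label{thm:five}
Let $K$ and $P$ be as above, and let $\varphi(\x,\z)$ be a valuation condition in $n+m$ variables. Then
\[
 \{\x\in K^n:\ \varphi(\x,\z)\text{ holds for some }v\in P\text{ and }\z\in K_v^m\}
\]
is diophantine over $K$ with $5$ unknowns.
\end{theorem}

\begin{corollary}
Suppose that $P=V_K\setminus S$ is admissible and nonempty, and put $\cO_S=\{x\in K:v(x)\ge0\text{ for all }v\in P\}$. The following sets are $\forall^4$-definable in $K$.

{\rm(i)} The ring $\cO_S$.

{\rm(ii)} For each $n$, the set of $(x_0,\ldots,x_n)$ with $x_0\in x_1\cO_S+\cdots+x_n\cO_S$.

{\rm(iii)} The set of $(x,y)\in\cO_S^2$ such that every maximal ideal containing $x$ contains $y$.

For each $k\ge2$, the set of elements of $\cO_S$ not divisible by the $k$th power of any maximal ideal is $\forall^5$-definable.
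\end{corollary}

\begin{proof}
Each of (i)--(iii) says that a valuation condition holds at every $v\in P$. An element $x$ lies outside the last set exactly when, for some $v\in P$, either $v(x)<0$ or $v(x)\ge v(z^k)>0$ for some $z\in K_v$.
\end{proof}

For example, $\Z[1/p:\ p\not\equiv1\pmod N]$ is $\forall^4$-definable in $\Q$ for every $N$.

\begin{remark}
For finite $S$, part (i) has the same number of quantifiers as \cite[Corollary 1.2]{Sun3}. The gain is that this number does not grow with $L$, $n$ or $\varphi$. We have not been able to prove \cite[Conjecture 1.1]{Sun3}, which predicts three quantifiers for finite $S$ over every number field, and we do not treat function fields. Over totally real fields every recursively enumerable set is diophantine by M. Bhargava and A. Burungale \cite{BB}, who do not bound the number of unknowns. We do not use their theorem.
\end{remark}

We need two quoted results. The first is contained in \cite[Proposition 2.2, Corollary 2.4 and Proposition 4.2]{Daans}.

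\begin{theorem}[Daans]\label{thm:Daans}
{\rm(i)} A subset of $K^n$ defined by an existential formula with $m\ge1$ quantifiers, in which rational functions over $K$ may occur, is diophantine with $m$ unknowns. In particular, finite unions cost no extra unknowns.

{\rm(ii)} For $v\in V_K$, the ring $K\cap\cO_v$ is diophantine with $3$ unknowns.
\end{theorem}

The second is due to Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer for Ch\^atelet surfaces, and to Salberger and Colliot-Th\'el\`ene in general; see \cite{CTSSD,CT}.

\begin{theorem}\label{thm:CT}
Let $\mathcal X\to\mathbb P^1_K$ be a smooth projective conic bundle surface with at most four singular geometric fibers. Then $\mathcal X(K)$ is dense in the set of adelic points orthogonal to $\Br\mathcal X$.
\end{theorem}

The use of the Brauer--Manin obstruction on conic bundles in diophantine definitions goes back to B. Poonen \cite{Po}. The closest predecessor of Section 2 is \cite[Theorem 1.5]{Sun3}, which detects poles at places nonsplit in two fixed quadratic extensions. In Sections 3--5 both extensions vary with the input and with one auxiliary unknown, and they carry the inequalities and the Frobenius condition. Merging inequalities by anisotropic forms is a standard device, used in \cite[Section 4]{Daans}. In Sections 6 and 7 we count quantifiers by compactness, following Daans, Dittmann and Fehm \cite{DDF}.

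\section{A family of conic bundles}

We write $(a,b)$ for the Brauer class of a quaternion algebra, and $(a,b)_v\in\Z/2\Z$ for its invariant at a place $v$. The notation $a\sim b$ means that $a/b$ is a nonzero square.

Fix $\delta\in K^\times$ which is a sum of two squares in $K$ and is not a square in $K(\sqrt{-1})$. By the Chebotarev density theorem there are distinct non-dyadic $v_0,v_1\in V_K$ at which $-1$ is a square and $\delta$ is a nonsquare unit. By \cite[71:19]{OM} there is $f\in K^\times$ such that
\[
 (f,\delta)_v=1\iff v\in\{v_0,v_1\}.
\]
Thus $v_0(f)$ and $v_1(f)$ are odd. Let $\Sigma$ be any finite set of places containing the archimedean and dyadic places and those where $f$ or $\delta$ is not a unit. In particular $v_0,v_1\in\Sigma$.

For $g\in K^\times$ put
\[
 \alpha=g-\frac1{4f\delta g},\qquad \beta=g+\frac1{4f\delta g},\qquad
 A=A(u)=f(u^2-\delta\alpha^2).
\]
Then $1-A=-f(u^2-\delta\beta^2)$. Also $\alpha\beta\ne0$, because $v_0(f\delta)$ is odd. So $A$ and $1-A$ are irreducible quadratic polynomials in $u$.

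\begin{lemma}\label{lem:values}
Let $v$ be any place, and let $N_v$ be the group of nonzero elements $x^2-\delta y^2$ with $x,y\in K_v$. The nonzero values of $A$ on $K_v$ represent exactly the square classes in $fN_v$. The same is true of $1-A$.
\end{lemma}

\begin{proof}
If $y\ne0$, then $x^2-\delta y^2$ is a square times $(\alpha x/y)^2-\delta\alpha^2$. The class of $1$ is represented by $u^2-\delta\alpha^2$ for large $u$. For $1-A$, note in addition that $-1\in N_v$, since $\delta$ is a sum of two squares.
\end{proof}

\begin{proposition}\label{prop:conic}
Let $e,B\in K^\times$ satisfy $(\delta,e)=(B,e)=0$ and the following conditions.

{\rm(a)} At $v_0$ we have $e\sim\delta$ and $B\sim1$. At $v_1$ we have $e\sim1$.

{\rm(b)} If $e$ and $B$ are both nonsquares at a place $v$, then $v\notin\Sigma$ and both are units at $v$.

Consider the equation
\begin{equation}\label{eq:conic}
 \delta BA(u)X^2+e(1-A(u))Y^2=1.
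\end{equation}

{\rm(i)} If \eqref{eq:conic} has a solution $(u,X,Y)\in K^3$, then there is $w\notin\Sigma$ at which $e$ and $B$ are nonsquares and $w(g)\ne0$.

{\rm(ii)} If there is such a $w$ at which $\delta$ is a square, and if $B$ is a nonsquare at $v_1$, then \eqref{eq:conic} has a solution in $K^3$.
\end{proposition}

\begin{proof}
We have $(A,1-A)=0$ and $(\delta,1-A)=(f,\delta)$. Hence the conic \eqref{eq:conic} over $K(u)$ has Brauer class
\begin{equation}\label{eq:class}
 (\delta BA,\,e(1-A))=(A,e)+(1-A,B)+(f,\delta).
\end{equation}
For $u\in K_v$ with $A\ne0,1$, equation \eqref{eq:conic} is soluble in $K_v$ exactly when this class vanishes at $v$. For such a local solution, (a) gives
\[
 (A,e)_{v_0}=(f,\delta)_{v_0}=1\quad\text{and}\quad(A,e)_{v_1}=0.
\]
At any other place where $e$ or $B$ is a square we have $(A,e)_v=0$; in the second case this follows from \eqref{eq:class}.

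(i) By reciprocity, $(A,e)_w=1$ for some $w\ne v_0$. Then $e$ and $B$ are nonsquares at $w$, so they are units and $w\notin\Sigma$. By \eqref{eq:class}, both $w(A)$ and $w(1-A)$ are odd, whence $w(A)<0$. If $w(g)=0$, then $\alpha\in\cO_w$, and $w(A)<0$ forces $w(A)=2w(u)$. This is a contradiction.

(ii) We first choose $u\in K_v$ at each place so that \eqref{eq:class} vanishes.

At $v_0$ any $u$ will do. At $v_1$ we need $(1-A,B)_{v_1}=1$. By Lemma \ref{lem:values}, $1-A$ represents both square classes of odd valuation. They generate the square class group and $B$ is a nonsquare, so one of them works.

At $w$ we have $w(\alpha)=-|w(g)|<0$. Take $u=\alpha\sqrt\delta+t$ with $w(t)=-w(\alpha)-1$. Then $w(A)=w(1-A)=-1$, so \eqref{eq:class} vanishes and $(A,e)_w=1$.

At every remaining place we have $f\in N_v$. If $B$ is a square, make $A$ a square by Lemma \ref{lem:values}. If $e$ is a square, make $1-A$ a square. Otherwise (b) applies, and we take $v(u)$ very negative, so that $v(A)$ and $v(1-A)$ are even. In all three cases we may assume $A\ne0,1$, and $(A,e)_v=0$.

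The resulting local points satisfy $\sum_v(A,e)_v=0$.

Since $A$ and $1-A$ have even degree, \eqref{eq:conic} has a smooth projective model $\mathcal X\to\mathbb P^1_K$ whose singular fibers lie over the two closed points $A=0$ and $A=1$. We recall the standard description of $\Br\mathcal X$ (see \cite[Section 11.3]{CTS}). Each element is the pullback of a class in $\Br K(u)$ whose residue at each closed point is either trivial or equal to the residue of \eqref{eq:class}. The class $(A,e)$ has the residue of \eqref{eq:class} at $A=0$ and no other residue. The same holds for $(1-A,B)$ at $A=1$. A class without residues is constant, and \eqref{eq:class} vanishes on $\mathcal X$. Therefore $\Br\mathcal X$ lies in the group generated by $\Br K$ and $(A,e)$.

So our adelic point is orthogonal to $\Br\mathcal X$. By Theorem \ref{thm:CT} there are rational points arbitrarily close to it, and hence \eqref{eq:conic} has a solution in $K^3$.
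\end{proof}

\section{Several inequalities in one equation}

We now choose $e$, $B$ and $g$. The strict inequalities go into $g$ and the weak ones into $B$.

By Dirichlet's unit theorem, there is $\lambda\in K^\times$ which is a unit outside $\Sigma$ and has $|\lambda|_v>1$ for all $v\in\Sigma\setminus\{v_1\}$. Let $\nu\ge1$ be an integer. Let
\[
 \mathbf a=(a_1,\ldots,a_k)\in(K^\times)^k\ \ (k\ge1)
 \quad\text{and}\quad \mathbf h=(h_1,\ldots,h_l)\in K^l,
\]
and let $r\in K$ satisfy
\begin{equation}\label{eq:r}
 v_0(r)<0<v_1(r).
\end{equation}
Define
\begin{gather*}
 e=1-\delta r^2,\qquad
 H=\lambda^\nu(1-e)(1-e^{-1})\prod_{j=1}^l(1-eh_j^2),\qquad
 B=(1+H)^2-e,\\
 b_1=a_1,\qquad b_i=b_{i-1}^2-ea_i^2\ \ (1<i\le k),\qquad g=1-e/b_k^2.
\end{gather*}
By \eqref{eq:r}, $e\sim-\delta\sim\delta$ at $v_0$ and $e\sim1$ at $v_1$. In particular $e$ is a nonsquare in $K$, so $B$, $g$ and the $b_i$ are nonzero. Clearly $(\delta,e)=(B,e)=0$.

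Let $\Psi_\nu(r;\mathbf a;\mathbf h)$ be the formula asserting that \eqref{eq:conic}, with these $e,B,g$, has a solution in $K$. It has three quantifiers.

\begin{proposition}\label{prop:pack}
For each $l$ there is $\nu_0(l)$, independent of $r,\mathbf a,\mathbf h$, such that the following hold for $\nu\ge\nu_0(l)$.

{\rm(i)} If $\Psi_\nu(r;\mathbf a;\mathbf h)$ holds, then there is $w\notin\Sigma$ such that
\begin{equation}\label{eq:target}
 e\text{ is a nonsquare unit at }w,\quad w(a_i)>0\text{ for all }i,\quad w(h_j)\ge0\text{ for all }j.
\end{equation}

{\rm(ii)} Suppose that $w\notin\Sigma$ satisfies \eqref{eq:target}, that $\delta$ is a square and $B$ a nonsquare at $w$, and that $v_1(H/r^2)>0$. Then $\Psi_\nu(r;\mathbf a;\mathbf h)$ holds.
\end{proposition}

\begin{proof}
Let $v$ be a place at which $e$ is a nonsquare, so that $v\ne v_1$.

Suppose first that $v\in\Sigma$. Elements near $1$ are squares. Hence there is $c_v>0$ with $|1-t|_v\ge c_v\max(1,|t|_v)$ whenever $t\in K_v$ is zero or a nonsquare. It follows that
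\[
 |H|_v\ge|\lambda|_v^\nu\,c_v^{l+2}\max(1,|e|_v).
\]
Thus $B/H^2=1+2/H+(1-e)/H^2$ tends to $1$ uniformly as $\nu\to\infty$. Choose $\nu_0(l)$ so that $B$ is a square at every such $v$ for $\nu\ge\nu_0(l)$.

Suppose next that $v\notin\Sigma$. Then $v(1-t)=\min(0,v(t))$ for every nonsquare $t$, and so
\[
 v(H)=-|v(e)|+\sum_j\min(0,v(eh_j^2))\le0.
\]
If $v(H)<0$, then $v(e/H^2)\ge-v(H)>0$, so $B/H^2$ is a principal unit and $B$ is a square. If $v(H)=0$, then $e$ is a unit and all the $h_j$ are integral. In that case $B$ is a unit, because the residue of $e$ is a nonsquare.

This verifies (a) and (b) of Proposition \ref{prop:conic}. It also shows that the $h_j$ are integral wherever both $e$ and $B$ are nonsquares.

If $e$ is a nonsquare unit at $w\notin\Sigma$, then $w(s^2-et^2)=2\min(w(s),w(t))$ for all $s,t$. Consequently
\[
 w(g)\ne0\iff w(b_k)>0\iff w(a_i)>0\text{ for all }i.
\]
Finally, $B=\delta r^2+H(2+H)$, so $v_1(H/r^2)>0$ implies $B\sim\delta$ at $v_1$. Both assertions now follow from Proposition \ref{prop:conic}.
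\end{proof}

\section{The Frobenius class of the target place}

Let $P$ be admissible, with data $L$ and $C$. Choose distinct primes $\ell_1\equiv\ell_2\equiv1\pmod4$ unramified in $K$. Adjoin their square roots to $L$ and replace $C$ by its preimage, which is still closed under conjugation and odd powers.

Fix $\sigma\in C$. We speak of the \emph{odd case} or the \emph{even case} according to the order of $\sigma$. The fixed field $L^\sigma$ contains $\sqrt\delta$ for some $\delta\in\{\ell_1,\ell_2,\ell_1\ell_2\}$. We use this $\delta$ in Sections 2 and 3, and fix $v_0,v_1,f$ accordingly.

Write $L^\sigma=K(\theta)$. In the even case we choose $\theta$ so that $L^\sigma(\sqrt\theta)=L^{\sigma^2}$; this is possible since every square class contains a primitive element. Let $\mu\in K[T]$ be the minimal polynomial of $\theta$. As $\sqrt\delta\in K(\theta)$, it has no root in $K_{v_0}$ or $K_{v_1}$.

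\begin{lemma}\label{lem:frob}
The following hold for all but finitely many $w\in V_K$.

{\rm(i)} If $\mu$ has a root in $K_w$, which in the even case is a nonsquare, then $w\in P$.

{\rm(ii)} If $\sigma\in\operatorname{Frob}_w$, then $\mu$ has such a root and $\delta$ is a square at $w$.
\end{lemma}

\begin{proof}
Let $w$ be unramified in $L$. A root of $\mu$ in $K_w$ corresponds to a place of $L^\sigma$ of degree one over $w$. Such a place lies below a place of $L$ whose Frobenius element over $K$ is a power $\sigma^i$, and conversely. In the odd case we may take $i$ odd. In the even case the root is a nonsquare exactly when $i$ is odd. Both parts follow, since $C$ contains all odd powers of $\sigma$.
\end{proof}

\begin{lemma}\label{lem:rho}
There are $d\in K^\times$, a square at $v_1$ with $d\ne\theta^2$, and $\rho_0,\rho\in K(T)$ with the following properties.

{\rm(i)} Neither function has a pole in $K$, and all their values on $K$ satisfy \eqref{eq:r}.

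{\rm(ii)} Both functions vanish at $\sqrt d\in K_{v_1}$.

{\rm(iii)} The function $E=1-\delta\rho_0^2$ has degree $4$ and four simple zeros, all different from $0$ and $\infty$.

{\rm(iv)} We have $1-\delta\rho(\theta)^2=4\theta/(1+\theta)^2$.
\end{lemma}

\begin{proof}
Choose $d,d'\in K\setminus\{\theta^2\}$ which are units at $v_0$ and $v_1$, such that $d$ is a nonsquare at $v_0$ and a square at $v_1$, while $d'$ is a nonsquare at both. Choose $c\in K$ with $v_0(c)<0<v_1(c)$, and put
\[
 \rho_0(T)=c\,\frac{T^2-d}{T^2-d'}.
\]
The fraction takes unit values on $K_{v_0}$ and integral values on $K_{v_1}$. This gives (i) and (ii) for $\rho_0$. The map $\rho_0$ is ramified only at $0$ and $\infty$, where its values lie in $K$. Since $\pm1/\sqrt\delta\notin K$, we obtain (iii).

Now put
\[
 \rho(T)=\rho_0(T)+\frac{(T^2-d)\,q(T)}{1+\gamma\mu(T)^2}.
\]
Here $q\in K[T]$ has degree less than $\deg\mu$ and is chosen so that $\sqrt\delta\,\rho(\theta)=(1-\theta)/(1+\theta)$. This gives (iv) for every $\gamma\in K$. On $K_{v_0}$ and $K_{v_1}$ the polynomial $\mu$ is bounded away from zero and $(T^2-d)q/\mu^2$ is bounded. So if $\gamma$ is large at $v_0$ and $v_1$, the added term has positive valuation on both fields. Then (i) and (ii) hold for $\rho$.
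\end{proof}

We now fix $\Sigma$. Besides the places required in Section 2, it shall contain the exceptions to Lemma \ref{lem:frob}. We also require that outside $\Sigma$ the elements $c,d,d',\gamma$ and the coefficients of $\mu$ and $q$ be integral, and that the discriminant of $\mu$ and the norms of $\theta$, $1+\theta$ and $\theta^2-d'$ be units. After this we fix $\lambda$ and $\nu_0$.

The next lemma will make $B$ a nonsquare at the target place.

\begin{lemma}\label{lem:weil}
For each $l$ there is $N=N(l)$ with the following property. Let $\kappa$ be a finite field of characteristic greater than $N$, and let $h_1,\ldots,h_l\in\kappa$. Let $G\in\kappa(T)$ be either a nonsquare constant or a function of degree $4$ with a simple zero. Put
\[
 \cH=(1-G)(1-G^{-1})(1-GT^2)\prod_{j=1}^l(1-Gh_j^2).
\]
Then for all but at most $N$ values $M\in\kappa$ there is $z\in\kappa$, not a pole of $G$, such that $G(z)$ and $(1+M\cH(z))^2-G(z)$ are nonsquares.
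\end{lemma}

\begin{proof}
None of the factors of $\cH$ is zero. On the curve with function field $\bar\kappa(T,\eta)$, where $\eta^2=G$, consider $\phi=(\eta-1)/\cH$. This function is nonconstant. Indeed, if $G$ is constant then $\eta\ne1$ and $\cH$ is nonconstant, and otherwise $\eta\notin\bar\kappa(T)$.

The genus of the curve and the degree of $\phi$ are bounded in terms of $l$, so $\phi$ is separable if $N$ is large. Discard the values of $\phi$ at its ramification points and at the zeros and poles of $G$ and $\cH$. By the Riemann--Hurwitz formula, their number is bounded in terms of $l$. For any other $M$, the function
\[
 B_M=(1+M\cH)^2-G=\cH\,(M-\phi)(1+M\cH+\eta)
\]
has a simple zero at a point where $\phi=M$, since the last factor equals $2\eta\ne0$ there. At this point $G$ is finite and nonzero, and the curve is unramified over the $T$-line. Thus both $B_M$ and $GB_M$ have a simple zero as functions of $T$.

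By the Weil bound for quadratic character sums \cite[Theorem 5.41]{LN}, the number of suitable $z$ is at least $|\kappa|/4-O_l(|\kappa|^{1/2})$. This is positive if $N$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

A \emph{basic condition} is given by a Zariski constructible set $Z\subseteq\mathbb A^n_K$ and quotients of polynomials $a_1,\ldots,a_k,h_1,\ldots,h_l$ over $K$. It asserts that $\x\in Z$, that no numerator or denominator vanishes, and that
\begin{equation}\label{eq:basic}
 v(a_i)>0\ \ (1\le i\le k),\qquad v(h_j)\ge0\ \ (1\le j\le l).
\end{equation}
By distinguishing which polynomials vanish, we can write every valuation condition as a finite disjunction of basic conditions.

\begin{lemma}\label{lem:one}
For fixed $v\in V_K$, the set of $\x\in K^n$ satisfying a basic condition at $v$ is diophantine with $3$ unknowns.
\end{lemma}

\begin{proof}
After dividing each $a_i$ by a uniformizer in $K$, we have to express that finitely many elements lie in $\cO_v$. Let $q$ be a binary quadratic form over $K\cap\cO_v$ with anisotropic reduction. Then $q(s,t)\in\cO_v$ if and only if $s,t\in\cO_v$. Iterating, we are left with one element, and Theorem \ref{thm:Daans} applies.
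\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass to the negation of $\varphi$ and use Theorem \ref{thm:Daans}(i). It then suffices to show, for a basic condition, that the set $D$ of $\x$ satisfying it at some $v\in P$ is diophantine with $4$ unknowns. We may assume that no numerator or denominator vanishes on $Z$.

If $P$ is finite, use Lemma \ref{lem:one}. If $P$ is infinite and $k=0$, then $D=Z(K)$. So let $k\ge1$.

Fix $\sigma\in C$ and the data of Section 4. For $\x\in Z(K)$ and $y\in K$, put
\[
 z=y+\frac{(y^2-d)\mu(y)}{a_1},\qquad
 r=\begin{cases}\rho_0(z)&\text{in the odd case},\\ \rho(y)&\text{in the even case}.\end{cases}
\]
Then \eqref{eq:r} holds. Let $I$ be a set of $N(l)+1$ integers $\nu\ge\nu_0(l+1)$. Let $D_\sigma$ consist of those $\x\in Z(K)$ for which
\[
 \exists y\in K\ \bigvee_{\nu\in I}
 \Psi_\nu\bigl(r;\ a_1,\ldots,a_k,\mu(y);\ h_1,\ldots,h_l,z\bigr).
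\]
This set is diophantine with the four unknowns $y,u,X,Y$.

We first show that $D_\sigma\subseteq D$. Let $\x\in D_\sigma$. By Proposition \ref{prop:pack}(i) there is $w\notin\Sigma$ at which \eqref{eq:basic} holds, $e$ is a nonsquare unit, and $w(\mu(y))>0$. By Hensel's lemma, $y$ has the same residue as a root $\theta'\in K_w$ of $\mu$. In the even case, Lemma \ref{lem:rho}(iv) shows that $e$ has the same residue as $4\theta'/(1+\theta')^2$, so $\theta'$ is a nonsquare. In either case $w\in P$ by Lemma \ref{lem:frob}(i). Hence $\x\in D$.

For the converse, let $w\notin\Sigma$ with $\sigma\in\operatorname{Frob}_w$. After excluding finitely many $w$, independently of $\x$, we may assume that the characteristic of $\kappa_w$ exceeds $N(l)$, that the $\lambda^\nu$ with $\nu\in I$ have distinct residues, and that the reduction of $E$ has degree $4$ and simple zeros. Suppose that $\x\in Z(K)$ satisfies \eqref{eq:basic} at $w$. We claim that $\x\in D_\sigma$.

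Let $\theta'\in K_w$ be the root given by Lemma \ref{lem:frob}(ii), and consider $y_w=\theta'+a_1s$ with $s\in\cO_w$. Then $w(\mu(y_w))>0$, and the corresponding $z$ is integral with the residue of
\[
 \theta'+(\theta'^2-d)\mu'(\theta')s.
\]
The coefficient of $s$ is a unit, so we can prescribe the residue $\bar z$ freely.

Let $G$ be the reduction of $E$ in the odd case, and the nonsquare residue of $4\theta'/(1+\theta')^2$ in the even case. If $\bar z$ is not a zero or pole of $G$, then $e$ and $B$ have residues
\[
 G(\bar z)\quad\text{and}\quad(1+\bar\lambda^\nu\cH(\bar z))^2-G(\bar z).
\]
By Lemma \ref{lem:weil} we can choose $\nu\in I$ and $s$ so that both are nonsquares.

Now take $y\in K$ close to $y_w$ at $w$ and close to $\sqrt d$ at $v_1$. The conditions obtained at $w$ persist. As $y\to\sqrt d$ in $K_{v_1}$, we have $z\to\sqrt d$ and $r\to0$. Since
\begin{equation}\label{eq:r4}
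 (1-e)(1-e^{-1})=-\delta^2r^4/e,
\end{equation}
we get $H/r^2\to0$. So Proposition \ref{prop:pack}(ii) applies, and $\x\in D_\sigma$.

Thus $D$ is the union of the sets $D_\sigma$ for $\sigma\in C$ and finitely many sets as in Lemma \ref{lem:one}. By Theorem \ref{thm:Daans}(i), it is diophantine with $4$ unknowns.
\end{proof}

\section{Two witnesses in an ultraproduct}

For Theorem \ref{thm:five} we shall replace the local witnesses $\z$ by two elements $s$ and $t$, where $s$ also determines $r$. We use two embedding theorems.

\smallskip
(E1) \cite[Lemma 20.2.2]{FJ}. Let $\kappa$ be an $\aleph_1$-saturated pseudofinite field of characteristic zero, and let $\phi$ be a topological generator of its absolute Galois group. Let $\kappa_0\subseteq\kappa$ be countable and let $T$ be an indeterminate. Let $\tau$ be an element of the absolute Galois group of $\kappa_0(T)$ agreeing with $\phi$ on $\bar\kappa_0$. Then there is a $\bar\kappa_0$-embedding $\iota:\overline{\kappa_0(T)}\to\bar\kappa$ with $\iota\tau=\phi\iota$.

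\smallskip
(E2) \cite[Theorem 7.1]{Ku}. Let $\KK$ and $\KK'$ be henselian fields of residue characteristic zero with a common valued subfield $F$. Suppose that $\KK'$ is $|\KK|^+$-saturated and $v\KK/vF$ is torsion-free. If the value group and the residue field of $\KK$ embed in those of $\KK'$ over those of $F$, then $\KK$ embeds in $\KK'$ over $F$ as a valued field.

\smallskip
Keep the data of Section 4. Let $(\KK,v)$ be a nonprincipal ultraproduct of the completions of $K$ at a sequence of distinct finite places. It is henselian and $\aleph_1$-saturated, and $v$ is trivial on $K$. Its residue field $\kappa$ is pseudofinite of characteristic zero. Its value group is elementarily equivalent to $\Z$, with least positive element $1$. Fix $\x\in\KK^n$, and let $\kappa_0$ be the residue field of $K(\x)$.

\begin{lemma}\label{lem:generic}
There is $\bar s\in\kappa$, transcendental over $\kappa_0$, such that the following hold.

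{\rm(i)} The element $\bar s$ generates $\kappa^\times/\kappa^{\times j}$ for every $j\ge1$.

{\rm(ii)} $E(\bar s)$ is a nonsquare.

{\rm(iii)} For every $h\in\kappa^\times$ algebraic over $\kappa_0(\bar s)$, the element $(1+\lambda^\nu h)^2-E(\bar s)$ is a nonsquare for arbitrarily large $\nu$.
\end{lemma}

\begin{proof}
We construct $\tau$ as in (E1). Let $\Omega_0$ be obtained from $\bar\kappa_0(T)$ by adjoining $\eta=\sqrt E$ and all roots $T^{1/j}$. By Lemma \ref{lem:rho}(iii), $\eta$ does not lie in the field generated by these roots. Hence $\phi|_{\bar\kappa_0}$ extends to $\Omega_0$ with
\[
 \tau\eta=-\eta,\qquad \tau T^{1/j}=\zeta_jT^{1/j},
\]
where $(\zeta_j)$ is a compatible system of primitive roots of unity.

Enumerate the pairs $(h,\nu_1)$ with $0\ne h\in\overline{\kappa_0(T)}$ and $\nu_1\ge1$. At the step for $(h,\nu_1)$, the automorphism $\tau$ is given on a finite extension $\Omega$ of $\Omega_0$ which is Galois over $\kappa_0(T)$. Enlarging $\Omega$ and extending $\tau$, we may assume $h\in\Omega$. If $\tau h\ne h$, we do nothing more.

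Suppose that $\tau h=h$. One of the two functions $(\pm\eta-1)/h$ is nonconstant, since their ratio is. Only finitely many points of the $T$-line ramify in $\Omega$. As in Lemma \ref{lem:weil}, for all but finitely many $\nu$ the function
\[
 b=(1+\lambda^\nu h)^2-E\in\bar\kappa_0(T,\eta,h)
\]
has a simple zero lying above none of these points. Then $b$ is a nonsquare in $\Omega$. Choose such a $\nu\ge\nu_1$, put $\tau\sqrt b=-\sqrt b$, and extend $\tau$ to the Galois closure.

In the limit $\tau$ is defined on $\overline{\kappa_0(T)}$. Put $\bar s=\iota(T)$. Then (ii) and (iii) hold by construction. Under the Kummer isomorphism between $\kappa^\times/\kappa^{\times j}$ and the $\phi$-coinvariants of the group of $j$th roots of unity, $\bar s$ corresponds to $\zeta_j$. This proves (i).
\end{proof}

Fix a lift $s\in\KK$ of $\bar s$, and put $F_1=K(\x,s)$.

From now on we allow the $a_i$ and $h_j$ in a basic condition to involve further variables, while $Z$ still constrains only $\x$. For fixed $\x$, such a condition defines an open set of values of the further variables.

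\begin{lemma}\label{lem:witness}
Let $\Phi(\x,s)$ be an existential formula of valued fields, with constants from $K$, which holds in $\KK$. Then there are $t\in\KK$ and a basic condition $\psi$ with $k\ge1$, satisfied by $(\x,s,t)$, such that $\psi$ implies $\Phi$ in every $K_w$ with $w\in V_K$. Moreover, the residue field of $F_1(t)$ is algebraic over $\kappa_0(\bar s)$.
\end{lemma}

\begin{proof}
Let $F$ be any relatively algebraically closed subfield of $\KK$ containing $s$. By Hensel's lemma, its residue field is relatively algebraically closed in $\kappa$. Also $v\KK/vF$ is torsion-free. Indeed, if $a\in F^\times$ and $v(a)\in j\,v\KK$, then some $as^i$ is a $j$th power in $\KK$ by Lemma \ref{lem:generic}(i), and hence in $F$.

Let $F_2$ be the relative algebraic closure of $F_1$ in $\KK$. It is countable, so there is $\pi\in\KK^\times$ with $v(\pi)\notin vF_2$. If $1\notin vF_2$, we take $v(\pi)=1$. Now let $F$ be the relative algebraic closure of $F_2(\pi)$. Then $vF$ is a pure subgroup of $v\KK$ containing $1$, and thus an elementary subgroup by Presburger's theorem.

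Let $\mathcal T$ be the common theory of the valued fields $K_w$ with constants from $K$. Let $\KK'$ be a sufficiently saturated model of $\mathcal T$ containing the valued field $F$. Its valuation is trivial on $K$,so its residue field is pseudofinite of characteristic zero. As $\kappa$ is a regular extension of the residue field of $F$, it embeds over that field in the residue field of $\KK'$. As $vF$ is existentially closed in $v\KK$, the group $v\KK$ embeds over $vF$ in $v\KK'$. By (E2), $\Phi(\x,s)$ holds in $\KK'$.

By compactness, there is a finitely generated extension $F_3\subseteq F$ of $F_1(\pi)$ such that $\Phi(\x,s)$ holds in every model of $\mathcal T$ containing the valued field $F_3$.

The field $F_2F_3$ is finite over $F_2(\pi)$. Its residue field is therefore that of $F_2$, and its value group modulo $vF_2$ is infinite cyclic. Choose $t_0\in F_2F_3$ whose value is positive and generates this quotient. Then $F_2F_3/F_2(t_0)$ is finite and immediate. Since the residue characteristic is zero, $F_3$ lies in the henselization of $F_2(t_0)$. Hence it lies in that of $F_1(\vartheta,t_0)$ for some $\vartheta\in F_2$.

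Choose $b\in F_1^\times$ with $v(b)\ge v(\vartheta-\vartheta')$ for all conjugates $\vartheta'\ne\vartheta$ over $F_1$, and put
\[
 t=\vartheta+bt_0.
\]
By Krasner's lemma, the henselization of $F_1(t)$ contains $\vartheta$, hence $t_0$, and hence $F_3$. So $\Phi(\x,s)$ holds in every model of $\mathcal T$ containing the valued field $F_1(t)$. By compactness, some valuation condition satisfied by $(\x,s,t)$ implies $\Phi$ modulo $\mathcal T$.

The elements $s,t$ are algebraically independent over $K(\x)$. Thus each polynomial equation satisfied by $(\x,s,t)$ follows from equations satisfied by $\x$. We may therefore strengthen our condition to a basic one. The valuation on $F_1(t)$ is nontrivial, so we can arrange $k\ge1$. The last assertion holds because $t\in F_2F_3$.
\end{proof}

\section{Proof of Theorem \ref{thm:five}}

We first deal with a single place.

\begin{lemma}\label{lem:onefive}
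For fixed $w\in V_K$, the set of $\x\in K^n$ such that $\exists\z\,\varphi(\x,\z)$ holds in $K_w$ is diophantine with $4$ unknowns.
\end{lemma}

\begin{proof}
Let $\x$ satisfy this formula in an $\aleph_1$-saturated elementary extension of $K_w$. The relative algebraic closure of $K(\x)$ is an elementary subfield \cite[Theorems 3.4 and 5.1]{PR}. So there are witnesses in a finite extension $K(\x,\vartheta)$. Choose $t\ne\vartheta$ such that the value of $t-\vartheta$ exceeds all values of $K(\x)^\times$. Then $t$ is transcendental over $K(\x)$, and $\vartheta$ lies in the henselization of $K(\x,t)$ by Krasner's lemma.

As in Lemma \ref{lem:witness}, some basic condition $\psi$ satisfied by $(\x,t)$ implies $\exists\z\,\varphi$ in $K_w$. By compactness, $\exists\z\,\varphi$ is equivalent in $K_w$ to a finite disjunction of such formulas $\exists t\,\psi$. By openness we may take $t\in K$, and Lemma \ref{lem:one} finishes the proof.
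\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $D$ be the set in the theorem. Fix $\sigma\in C$ and the data of Section 4. Let $\Phi(\x,s)$ be the existential formula saying that $\exists\z\,\varphi(\x,\z)$ holds and that $\mu$ has a root $\theta'$, where in the even case we also require $\theta'E(s)$ to be a nonzero square.

By a \emph{certificate} we mean a pair $(\psi,\nu)$ of the following kind. First, $\psi(\x,s,t)$ is a basic condition with $k\ge1$ which implies $\Phi$ in every $K_w$. Second, its list $\mathbf h$ contains the constant $1$ at least $J$ times, where $J$ is the sum of the degrees in $s$ of the denominators in $\mathbf h$. Third, $\nu\ge\nu_0(l)$, where $l$ is the length of $\mathbf h$. There are countably many certificates.

Given a certificate, put $r=\rho_0(s)$, so that $e=E(s)$. Let $D_{\psi,\nu}$ be the set of $\x\in Z(K)$ for which there are $s,t\in K$ such that no numerator or denominator of $\psi$ vanishes and $\Psi_\nu(r;\mathbf a;\mathbf h)$ holds. This set is diophantine with the five unknowns $s,t,u,X,Y$.

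If $\x\in D_{\psi,\nu}$, then Proposition \ref{prop:pack}(i) gives $w\notin\Sigma$ at which $\psi$ holds and $E(s)$ is a nonsquare. Thus $\Phi$ holds in $K_w$, and $w\in P$ by Lemma \ref{lem:frob}(i). Hence $D_{\psi,\nu}\subseteq D$.

Let $w\notin\Sigma$ with $\sigma\in\operatorname{Frob}_w$. Say that a certificate is \emph{realized} at $(w,\x)$ if there are $s,t\in K_w$ satisfying $\psi$ for which $e$ is a nonsquare unit and $B$ is a nonsquare. We claim that then $\x\in D_{\psi,\nu}$.

These conditions are open, so we may fix $t\in K$. As a function of $s$, each of the factors $1-e$ coming from the constants in $\mathbf h$ has a double zero at $\sqrt d$. The remaining factors of $\prod_j(1-eh_j^2)$ have there a pole of total order at most $2J$. So this product is bounded near $\sqrt d$, and $H/r^2\to0$ as $s\to\sqrt d$ by \eqref{eq:r4}. Take $s\in K$ close to its given value at $w$ and close to $\sqrt d$ at $v_1$. The claim follows from Proposition \ref{prop:pack}(ii).

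Next we show that finitely many certificates suffice. More precisely, there is a finite set of certificates such that, for almost all $w$ with $\sigma\in\operatorname{Frob}_w$ and all $\x\in K^n$ satisfying $\exists\z\,\varphi$ in $K_w$, one of them is realized at $(w,\x)$.

Otherwise we can choose such pairs $(w_i,\x_i)$, with distinct $w_i$, so that none of the first $i$ certificates is realized at $(w_i,\x_i)$. Let $(\KK,\x)$ be a nonprincipal ultraproduct. By \L o\'s's theorem, no certificate is realized in it.

Choose $s\in\KK$ as in Section 6. By Lemmas \ref{lem:frob}(ii) and \ref{lem:generic}(ii), $\Phi(\x,s)$ holds. Take $t$ and $\psi$ from Lemma \ref{lem:witness}, and append $J$ copies of $1$ to $\mathbf h$. Since $e=E(s)$ is a nonsquare unit and the $h_j$ are integral, the element
\[
 (1-e)(1-e^{-1})\prod_j(1-eh_j^2)\in F_1(t)
\]
is a unit. Its residue is algebraic over $\kappa_0(\bar s)$. By Lemma \ref{lem:generic}(iii), $B$ is a nonsquare for some $\nu\ge\nu_0(l)$. So $(\psi,\nu)$ is a certificate realized in $\KK$, a contradiction.

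Letting $\sigma$ run over $C$, we conclude that $D$ is the union of finitely many sets $D_{\psi,\nu}$ and finitely many sets as in Lemma \ref{lem:onefive}. By Theorem \ref{thm:Daans}(i), it is diophantine with $5$ unknowns.
\end{proof}

\end{document}
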